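# Brauer groups of equivariant sphere spectra for toral groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we compute the Brauer group of the genuine $G$-equivariant sphere spectrum for every compact Lie group $G$ with abelian identity component. It is the direct sum of an explicit class group and an elementary abelian $2$-group coming from Dade groups. It vanishes for all tori and all $p$-toral groups with $p$ odd, which extends the theorem of Antieau and Gepner that $\operatorname{Br}(\mathbb S)=0$. In general it need not be finitely generated. The main technical result identifies the stalks of the $p$-adic Brauer group with Brauer groups attached to finite Weyl groups.

**Mathematics Subject Classification.** Primary: 55P91, 14F22. Secondary: 20C20.

## 1. Introduction

### 1.1 Setting

Antieau and Gepner [AG] proved that $\operatorname{Br}(R)=0$ for every connective commutative ring spectrum with $\pi_0R=\mathbb Z$, and in particular for the sphere. We study the same question in genuine $G$-spectra, for a compact Lie group $G$.

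Write $R_G$ for the inflation of $R$, so that $\mathbb S_G$ is the equivariant sphere. An $R_G$-algebra $A$ is *Azumaya* if it is compact, it generates the compact modules as a thick ideal, and $A\otimes A^{\rm op}\to\operatorname{End}(A)$ is an equivalence. The Morita classes form the group $\operatorname{Br}(R_G)$; see [Jo] and [KMZ, §8.6].

The corresponding Picard groups have been studied by Fausk–Lewis–May [FLM] and Krause [Kr], and their algebraic analogues by Miller [Mi]. Szymik [Sz] treats Brauer groups of Burnside rings. In another direction, Stefanich [St] removes compact generation from the nonequivariant theory over truncated rings. We know of no published computation of $\operatorname{Br}(\mathbb S_G)$ for a nontrivial group.

We call $G$ *toral* if its identity component is a torus, and *$p$-toral* if in addition $\pi_0G$ is a $p$-group. Finite groups, compact abelian Lie groups and normalizers of maximal tori are toral. Subgroups are closed unless stated otherwise, and $W_K=N(K)/K$.

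### 1.2 Summary

For a finite $2$-group $P$, let $q(P)$ be the number of simple factors of $\mathbb QP$ whose division algebra is noncommutative with center different from $\mathbb Q$. For example, $q(Q_8)=0$ and $q(Q_{16})=1$.

**Theorem 1.1.** *Let $G$ be $p$-toral. If $p$ is odd, then $\operatorname{Br}(\mathbb S_G)=0$. If $p=2$, then $\operatorname{Br}(\mathbb S_G)\cong(\mathbb Z/2)^{q(\pi_0G)}$.*

The general answer needs some notation. A property holds for *generic* $H\le K$ if it holds whenever $H$ is not subconjugate in $K$ to one of finitely many proper subgroups. The $K$-manifold $G/K$ has finitely many orbit types, so generically $(G/K)^H=(G/K)^K$, and hence $N(H)\le N(K)$.

Let $\operatorname{Or}(G;\Lambda)$ be the group of conjugation-invariant families $(f,\chi)$ of integers $f(K)$ and characters $\chi_K:\pi_0W_K\to\Lambda^\times$ which are *continuous*. This means that $f(H)=f(K)$ and $\chi_H=\chi_K|_{N(H)}$ for generic $H\le K$.

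Let $U=K'/K\le W_K$ be a torus, or an elementary abelian $p$-group with $p$ odd. Let $\lambda$ range over the nontrivial characters of $U$, one for each kernel, using only connected kernels if $U$ is a torus. Write $K_\lambda/K=\ker\lambda$ and $m_\lambda=(f(K_\lambda)-f(K'))/2$. By continuity, almost all $m_\lambda$ vanish. The *Euler relation at $U$* requires that the $m_\lambda$ be integers and that
$$f(K)-f(K')=2\sum m_\lambda,\qquad g\cdot\prod\lambda^{m_\lambda}=\frac{\chi_{K'}(g)}{\chi_K(g)}\prod\lambda^{m_\lambda}$$
for $g\in N(K)\cap N(K')$. Here the product is a rational function on the Lie algebra of $U$, or on the $\mathbb F_p$-vector space $U$. In the second case the characters are reduced mod $p$.

Let $\operatorname{Or}_0(G;\Lambda)$ consist of the pairs satisfying the Euler relation at the identity component of every $W_K$. Let $\operatorname{Or}_p(G)\subseteq\operatorname{Or}(G;\mathbb Z_p)$ be defined by the following conditions, for every $K$.

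- The function $f$ is Borel–Smith (see §4.1) on each finite $p$-subgroup of $W_K$.
- If $p$ is odd, the Euler relation holds at each elementary abelian $p$-subgroup of $W_K$.
- If $p=2$, then $\chi_K(g)=(-1)^{f(K)-f(\langle K,g\rangle)}$ for each $g\in W_K$ of $2$-power order.

We will see that $\operatorname{Or}_p(G)\subseteq\operatorname{Or}_0(G;\mathbb Z_p)$, with equality if $p\nmid|\pi_0G|$. Put
$$\operatorname{Cl}(G)=\operatorname{coker}\Big(\operatorname{Or}_0(G;\mathbb Z)\to\bigoplus_p\operatorname{Or}_0(G;\mathbb Z_p)/\operatorname{Or}_p(G)\Big).$$

Finally, let $F$ be a finite group with Sylow $2$-subgroup $S$. Let $E(F)$ be the group of $F$-stable elements of $D(S)/D^\Omega(S)$, the Dade group over $\mathbb F_2$ modulo relative syzygies. By a theorem of Bouc, it is a subgroup of $(\mathbb Z/2)^{q(S)}$.

**Theorem 1.2.** *Let $G$ be toral, and let $R$ be a connective commutative ring spectrum with $\pi_0R=\mathbb Z$. Then*
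$$\operatorname{Br}(R_G)\cong\operatorname{Cl}(G)\oplus\bigoplus_{(Q)}E(W_Q),$$
*where $(Q)$ ranges over the conjugacy classes of subgroups with finite Weyl group and with no subgroup of index $2$.*

For $G=1$ this is the theorem of [AG]. For $G=S^1\times C_6$ the group has infinite rank. As in the nonequivariant case, vanishing gives a uniqueness theorem.

**Theorem 1.3.** *Let $G$ be $p$-toral, with $q(\pi_0G)=0$ if $p=2$. Every compactly generated invertible presentable $\mathrm{Sp}^G$-module is equivalent to $\mathrm{Sp}^G$.*

We do not determine the Brauer group when the identity component is nonabelian. Our proof uses approximation by finite subgroups, which is then unavailable.

Section 2 reduces the construction of trivializations to stable module categories, which are studied in Section 3. Section 4 treats finite groups, and Section 5 computes Picard groups. Section 6 shows that, $p$-adically, only finite Weyl groups carry Brauer classes. Section 7 assembles the primes.

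### 1.3 Sources of the ideas

The gluing of generators follows Thomason, Toën and [AG, §6]. The use of stable module categories is due, for finite groups, to Krause [Kr]. Yalçın [Ya], Gelvin–Yalçın [GY] and Miller [Mi] relate Dade groups to Moore spaces and complexes. Lemma 4.1 uses a construction of Urfer [Ur], and Lemma 4.2 uses the characteristic idempotent of fusion theory. Lemma 4.6 uses the determinant normalization of [LT]. Lemma 4.7 adapts the inductive method of Tornehave and Bouc for Brauer relations.

## 2. Invertible modules and gluing

In this section, $G$ is any compact Lie group.

### 2.1 The Brauer space

A *rigid category* $\mathcal K$ is a small, idempotent complete, stably symmetric monoidal $\infty$-category whose objects are dualizable. Its Brauer space $\mathbf{Br}(\mathcal K)$ is the space of invertible $\mathcal K$-modules in idempotent complete stable $\infty$-categories, and $\operatorname{Br}=\pi_0\mathbf{Br}$. Verdier quotients are always idempotent completed.

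The following facts are proved as in [AG, §3]. An invertible module $\mathcal C$ has mapping objects $\hom(Y,Y')\in\mathcal K$. It has a single generator, because its coevaluation is built from finitely many objects. An object $Y$ generates exactly when $\operatorname{end}(Y)$ generates $\mathcal K$ as a thick ideal. In that case $\operatorname{end}(Y)$ is Azumaya, and $\mathcal C$ is its category of compact modules. Since invertible modules are compact, $\mathbf{Br}$ preserves filtered colimits.

A *trivialization* of $\mathcal C$ is an object $L$ with $\operatorname{end}(L)\simeq1$. This is the same as an equivalence $\mathcal K\simeq\mathcal C$ of modules. Two trivializations differ by the invertible object $\hom(L,L')$.

**Lemma 2.1.** *Let $u:\mathcal K\to\mathcal K'$ be an exact tensor functor of rigid categories. Suppose that it restricts to an equivalence between the thick ideals generated by an object $J$ and by $uJ$. Then*
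$$\mathcal K\simeq\mathcal K/J\times_{\mathcal K'/uJ}\mathcal K'.$$
*This square remains cartesian after tensoring with an invertible module, and after applying $\mathbf{Br}$.*

*Proof.* Let $\Gamma\to1\to E$ be the idempotent triangle of $J$ in $\operatorname{Ind}\mathcal K$, and let $u_*$ be the right adjoint of $u$. By rigidity, $u_*uX\simeq X\otimes u_*1$. The hypothesis gives $\Gamma\simeq\Gamma\otimes u_*1$. So $X$ is the fiber product of $E\otimes X$ and $u_*uX$ over $E\otimes u_*uX$, and the comparison functor on Ind-categories is fully faithful.

If its right adjoint kills $(X_1,X_2)$, then $\Gamma\otimes u_*X_2=0$. Thus $X_2$ is local, so $X_1=0$, and then $X_2=0$. The comparison is therefore an equivalence, and we pass to dualizable objects. Tensoring with an invertible module preserves limits.

Since trivializations glue, the comparison of Brauer spaces is an inclusion of components. Consider compatible invertible modules over $\mathcal K/J$ and $\mathcal K'$, with generators $Y_1$ and $Y_2$. By Thomason's theorem, the image of $Y_1\oplus\Sigma Y_1$ lifts to an object $Y_3$ of the second module. The generators $Y_1\oplus\Sigma Y_1$ and $Y_3\oplus(uJ\otimes Y_2)$ agree over $\mathcal K'/uJ$. Their endomorphism algebras glue to the required Azumaya algebra. ∎

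### 2.2 Induction over subgroups

Let $\mathcal K(G;R)$ be the category of compact $R_G$-modules. Let $\Lambda$ be $\mathbb Z$, $\mathbb Z_p$ or a field of characteristic zero, and put $\mathcal K=\mathcal K(G;\Lambda)$. Set
$$\operatorname{Rep}(W)=\operatorname{Fun}(BW,\operatorname{Perf}\Lambda),\qquad\operatorname{St}(W)=\operatorname{Rep}(W)/\Lambda[W].$$
Mapping spectra in $\operatorname{St}(W)$ are Tate constructions. Geometric fixed points give tensor functors $\Phi^K:\mathcal K\to\mathcal K(W_K;\Lambda)$ and $\phi^K:\mathcal K\to\operatorname{Rep}(W_K)$. The latter jointly detect equivalences and connectivity. We use the same symbols for base change of modules.

For $\Lambda=\mathbb Z$ or $\mathbb Z_p$, the space $\mathbf{Br}(\Lambda)$ is connected, and its nonzero homotopy groups are $\pi_1=\mathbb Z$ and $\pi_2=\Lambda^\times$ [AG, §7]. So for an invertible module $\mathcal C$, the category $\phi^K\mathcal C$ consists of representations twisted by a class
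$$\alpha_K\in H^2(BW_K;\Lambda^\times).$$
It has a trivialization exactly when $\alpha_K=0$.

For a family of subgroups $\mathcal F$, let $\mathcal K/\mathcal F$ be the quotient by the orbits $G/H_+$ with $H\in\mathcal F$. Let $K$ be maximal in $\mathcal F$, and let $\mathcal F^-$ be obtained by removing its conjugates. In $\mathcal K/\mathcal F^-$, the object $G/K_+$ corepresents the underlying complex of $\phi^K$, and $\phi^K(G/K_+)=\Lambda[W_K]$. So Lemma 2.1 gives
$$\mathcal K/\mathcal F^-\simeq\mathcal K/\mathcal F\times_{\operatorname{St}(W_K)}\operatorname{Rep}(W_K).\tag{1}$$
Thus a trivialization $L$ over $\mathcal K/\mathcal F$ extends across $K$, with prescribed value $t=\phi^KL$, if and only if $L$ and $t$ become equivalent over $\operatorname{St}(W_K)$.

If $\mathcal F$ is finitely generated, compatibility with filtered colimits spreads out the extension. It is then defined modulo a family in which the generator $K$ has been replaced by finitely many proper subgroups. Starting from the family of all subgroups, this process terminates, by the descending chain condition and König's lemma. We call it *induction over subgroups*.

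It applies to other objects and to equivalences in the same way. It also applies after dividing by a fixed family or inverting idempotents; a subgroup whose stratum has been killed imposes no condition.

An invertible object $X$ has a *datum* $(f,\chi)$: the object $\phi^KX$ is the character $\chi_K$ placed in degree $f(K)$. We call $f$ its dimension function.

**Lemma 2.2.** *The datum of an invertible object is continuous. If $\Lambda$ is local, it determines the object. The same holds in the localizations just described.*

*Proof.* Over $N(K)$, the object $X$ agrees with the inflation of $\Phi^KX$ modulo the subgroups not containing $K$. It therefore does so modulo finitely many such subgroups $H_j$. A generic subgroup of $K$ has no fixed point on any $N(K)/H_j$. This proves continuity.

Suppose that the datum is trivial. We construct $1\simeq X$ by induction over subgroups. The equivalences over the two factors of (1) differ by a unit of $\pi_0\Lambda^{tW_K}$. This ring is $\Lambda/|W_K|$ if $W_K$ is finite, and $\Lambda$ otherwise. So the unit lifts to $\Lambda^\times$ and can be removed. ∎

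### 2.3 Nilpotent thickenings

**Lemma 2.3.** *If $R$ is connective, then $\operatorname{Br}(R_G)\to\operatorname{Br}((\pi_0R)_G)$ is injective.*

*Proof.* Put $R_n=\tau_{\le n}R$, and let $A$ be Azumaya. A trivialization over $R_n$ amounts to a dualizable $R_{n,G}$-module $M_n$ with an action of $A$ giving $A\otimes_RR_n\simeq\operatorname{End}(M_n)$. Suppose that $M_0$ has been lifted to $M_{n-1}$.

Write $R_n=R_{n-1}\times_{R'}R_0$, where $R'=R_0\oplus\Sigma^{n+1}\pi_nR$. Bounded below modules patch along this square [SAG, §16.2]. The equivariant version of this fact is checked on geometric fixed points.

Over $R'$, the trivializations $M_{n-1}$ and $M_0$ differ by an invertible object $X$ with $X\otimes_{R'}R_0\simeq1$. The fiber of $X\to X\otimes_{R'}R_0$ is $1$-connective, so the generator lifts and $X\simeq1$. Hence the trivializations patch to $M_n$.

The modules $M_n$ and their duals are uniformly bounded below, and the transition maps become arbitrarily highly connected. Limits of such towers commute with tensor products. So $M=\lim M_n$ is dualizable and $A\simeq\operatorname{End}(M)$. ∎

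## 3. Stable module categories

Let $W$ be toral, with identity component $T$.

### 3.1 Detection on finite subgroups

Finite groups have no higher cohomology with coefficients in the rational vector space $T/T_{\rm tors}$. Hence there is a locally finite subgroup $F_\infty\le W$, not closed if $T\ne1$, with the following properties.

- We have $F_\infty T=W$ and $F_\infty\cap T=T_{\rm tors}$.
- Every finite subgroup of $W$ is conjugate into $F_\infty$.
- If $P$ and $gPg^{-1}$ are finite subgroups of $F_\infty$, then $g\in F_\infty\cdot(T^P)_0$.

For finite $P\le F_\infty$, the group $N_{F_\infty}(P)/P$ plays the same role for $N_W(P)/P$. Write $F_\infty$ as the union of finite groups $F_i=F_1\cdot T[n_i]$, with $F_i\cap T=T[n_i]$ and $pn_i\mid n_{i+1}$.

**Lemma 3.1.** *Let $\Lambda=\mathbb Z_p$. A class in $H^2(BW;\Lambda^\times)$, or an invertible object of $\operatorname{St}(W)$, is trivial if its restriction to every finite subgroup is trivial.*

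*Proof.* The reduced homology of the tori $W/F_i$ with finite coefficients has colimit zero. So $\operatorname{hocolim}BF_i\to BW$ is an isomorphism on cohomology with coefficients in finite groups and in $\mathbb Z_p$. The groups $H^1(F_i;\Lambda^\times)$ are finite, so there is no $\lim^1$ term. This proves the first claim.

For $Y\in\operatorname{St}(W)$, coinduction gives $Y^{tF_i}\simeq(Y\otimes\Lambda^{W/F_i})^{tW}$. The reduced mod $p$ cochains of the $W/F_i$ have bounded amplitude, and their transition maps vanish on cohomology. They therefore form a pro-zero tower in $\operatorname{Rep}(W)$. All these Tate spectra have finitely generated homotopy groups over $\mathbb Z_p$, so they are $p$-complete. Hence
$$Y^{tW}\simeq\lim Y^{tF_i}.$$

Let $X$ be invertible and trivial on each $F_i$. The sets of classes of equivalences $1\to X|_{F_i}$ are finite and nonempty. A point of their inverse limit lifts to a map $1\to X$. Apply the displayed equivalence to the endomorphism object of its cofiber, to see that the cofiber vanishes. ∎

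### 3.2 The coprime case

**Lemma 3.2.** *If $|\pi_0W|$ is invertible in $\Lambda$, every invertible object of $\operatorname{St}(W)$ is a shift of a character. If $T$ has rank $r\ge1$, then $\Sigma^n1\simeq1$ in $\operatorname{St}(T)$ exactly when $n=0$, or when $r=1$ and $n$ is even.*

*Proof.* If $r=0$, the category $\operatorname{St}(W)$ is zero. Otherwise $\operatorname{Rep}(T)=\operatorname{Perf}(\Lambda^{BT})$, where $\pi_*\Lambda^{BT}=\Lambda[x_1,\dots,x_r]$, and $\Lambda[T]$ is a shift of the Koszul complex. So objects of $\operatorname{St}(T)$ are sheaves on $\mathbb P^{r-1}_\Lambda$, and the unit has homotopy sheaves $\pi_{2j}=\mathcal O(-j)$.

An invertible module over an even periodic ring with regular noetherian $\pi_0$ is locally a shift of the unit [MS, §2.4]. The Picard group of $\mathbb P^{r-1}_\Lambda$ is generated by $\mathcal O(1)$. So after a shift, an invertible object $X$ has the homotopy sheaves of the unit.

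In the descent spectral sequence, higher cohomology contributes only in degrees at least $r+1$. Hence $\pi_0X^{tT}\cong\Lambda$, and a generator is an equivalence $1\to X|_T$. After twisting by a character, this generator is $\pi_0W$-invariant, and it descends to $W$. The last claim is read from the homotopy sheaves. ∎

## 4. Finite groups

In this section, $\Lambda=\mathbb Z_p$, $k=\mathbb F_p$, and $F$ is finite with Sylow $p$-subgroup $S$. The $p$-adic Burnside ring has an idempotent $e$ whose marks are $1$ exactly on the $p$-subgroups. Put $\mathcal K^p(F)=e\mathcal K(F;\Lambda)$. Let $C(F)$ be the group of conjugation-invariant integer functions on $p$-subgroups.

### 4.1 Dade groups

A $p$-permutation module is *capped* if its Brauer quotient at $S$ is nonzero. A *Dade $F$-algebra* is a matrix algebra over $k$ with an action of $F$ that makes it a capped $p$-permutation module. Let $\operatorname{Az}(F)$ be the group of these under tensor product, modulo endomorphism algebras of capped $p$-permutation modules.

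For a $p$-group $P$, this is the Dade group $D(P)$. Each class contains $\operatorname{End}(V)$ for a unique indecomposable module $V$, and $p\nmid\dim V$.

A function $f\in C(P)$ is *Borel–Smith* if the following hold on all subquotients $K/H$.

- If $K/H\cong C_p^2$, with intermediate subgroups $H_0,\dots,H_p$, then $f(H)-\sum_jf(H_j)+pf(K)=0$. This is *Borel's relation*.
- If $K/H\cong C_p$ with $p$ odd, then $f(H)\equiv f(K)\pmod 2$.
- If $K/H\cong C_4$ or $Q_8$, and $H'/H$ is its subgroup of order $2$, then $f(H)\equiv f(H')$ modulo $2$ or $4$, respectively.

We use three known results; see also [Bo3, Chapter 12].

**(D1)** There is a morphism of biset functors $\Psi:C\to D$ on $p$-groups with $\Psi(\omega_X)=\Omega_X$ [Bo1]. Here $\omega_X(H)$ is $1$ if $X^H\ne\emptyset$, and $0$ otherwise. The class $\Omega_X$ is that of $\ker(kX\to k)$, taken to be zero if $X$ is empty or has a fixed point. The image of $\Psi$ is denoted $D^\Omega$. Its kernel consists of the Borel–Smith functions [BY]. These are the dimension functions of virtual real representations [tD, III.5].

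**(D2)** If $p$ is odd, $D=D^\Omega$. If $p=2$, then $D(P)=D^\Omega(P)\oplus(\mathbb Z/2)^{q(P)}$. Moreover, $D/D^\Omega$ is detected by deflation-restriction to the groups $N_P(H)/H$, for genetic subgroups $H$ of generalized quaternion type [Bo2]. For such $H$, the faithful irreducible complex representations of $N_P(H)/H$ induce irreducibly to $P$.

**(D3)** If $P$ is generalized quaternion, $D(P)/D^\Omega(P)$ is represented by endotrivial modules. Their dimension modulo $|P|$ is $\pm1$ if the class is zero, and $|P|/2\pm1$ otherwise [CT]. So restriction to a proper generalized quaternion subgroup is zero on $D/D^\Omega$.

An element defined on $S$ is *stable* if it agrees with its conjugate by $g$ on $S\cap gSg^{-1}$, for every $g\in F$.

**Lemma 4.1.** *Taking the class of the projective representation, and restricting to $S$, gives $\operatorname{Az}(F)\cong H^2(F;k^\times)\times D(S)^{\rm st}$.*

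*Proof.* An algebra in the kernel is $\operatorname{End}(M)$ for a $kF$-module $M$ whose restriction to $S$ is a permutation module. So its class is trivial.

Let $V$ represent a stable class, and put $M=\operatorname{Ind}_S^FV$. By stability and the Mackey formula, $M|_S\otimes V^*$ is a capped permutation module. Since $k$ is a summand of $V\otimes V^*$, it follows that $\operatorname{End}(M)$ is a Dade algebra, with invariants $(0,[V])$.

A central extension of $F$ by $k^\times$, with class $\alpha$, splits over $S$. Inducing the tautological character of $k^\times\times S$ realizes $(\alpha,0)$. ∎

**Lemma 4.2.** *The map $\Psi:C(F)\to D^\Omega(S)^{\rm st}$ is surjective. If $p=2$, every element of $E(F)$ lifts to a stable element of $D(S)$ killed by $2$.*

*Proof.* The $(S,S)$-biset $F$ gives an operator $\tau$ on each of these functors, with stable image. On stable elements, $\tau$ is multiplication by the $S$-set $F/S$. The marks of this set are prime to $p$, so it is a unit $u$ in the $p$-local Burnside ring. Thus $u^{-1}\tau$ is a natural projection onto the stable elements after localizing at $p$. Together with (D2), this proves the second claim. It also proves the first claim $p$-locally.

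It remains to show that if $x=\Psi(f)$ is stable, some $p^nx$ has a stable preimage. The differences
$$f_g(H)=f(H)-f(gHg^{-1})$$
are Borel–Smith and vanish at $H=1$. For odd $p$ they are therefore even. After subtracting a stable function, or doubling if $p=2$, we may assume that $f$ is even.

By Artin's induction theorem, the characters $\operatorname{Ind}_Z^S1$, for conjugacy classes of cyclic $Z$, form a basis of a direct summand of $R_{\mathbb C}(S)[1/p]$. The character pairing is unimodular. So for some $n$, the real dimension function $b$ of a virtual complex representation agrees with $p^nf$ on cyclic subgroups.

By Borel's relation, a Borel–Smith function vanishing on cyclic subgroups is zero. Hence $(p^nf-b)_g=0$ for all $g$, and $p^nf-b$ is a stable preimage of $p^nx$. ∎

### 4.2 The Brauer group of the principal block

**Lemma 4.3.** *Let $\mathcal C$ be an invertible $\mathcal K^p(F)$-module. For each class of $p$-subgroups $P$, fix a nonequivariant trivialization of $\phi^P\mathcal C$. There is a generator $Y$ such that every $\phi^PY$ is a nonzero lattice in degree zero.*

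*Proof.* Use induction over subgroups. The category $\phi^P\mathcal C$ is the bounded derived category of a twisted group algebra of $W_P$ over $\mathbb Z_p$. By Buchweitz's theorem, its Verdier quotient by perfect complexes is the stable category of lattices. This is already idempotent complete, since endomorphism rings of lattices are finite over $\mathbb Z_p$. So the object constructed so far agrees over $\operatorname{St}(W_P)$ with a nonzero lattice. Glue by (1).

The resulting object generates, since every $\phi^P\operatorname{end}(Y)$ is nonzero and free. ∎

Let $\mathcal P\subseteq\mathcal K^p(F)$ consist of the retracts of the objects $e\Lambda[X]$, for finite $F$-sets $X$. Maps in its homotopy category $h\mathcal P$ are given by $\mathbb Z_p$-linear combinations of spans.

An object $A$ belongs to $\mathcal P$ if all $\phi^PA$ are lattices in degree zero. Indeed, $A$ and $A^\vee$ are then connective. Choose a map to $A$ from a sum of objects $e\Lambda[X]$ with connective fiber $I$. It splits because $\pi_{-1}^F(A^\vee\otimes I)=0$. By compactness, the splitting factors through a finite sum.

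**Lemma 4.4.** *The functor $\rho=\phi^1\otimes k$, from $h\mathcal P$ to $p$-permutation modules, is full, conservative and essentially surjective. Every Dade $F$-algebra lifts to an Azumaya algebra in $\mathcal P$, uniquely up to equivalence. The lift is defined over the $p$-complete sphere $\mathbb S_p$.*

*Proof.* The invariants of $kX$ are spanned by orbit sums, so $\rho$ is full by duality. Counting fixed points mod $p$ identifies $\phi^PA\otimes k$ naturally with the Brauer quotient $(\rho A)(P)$. So $\rho$ is conservative. Its kernel $I$ is therefore a tensor ideal contained in the radical. Morphism groups are finite over $\mathbb Z_p$, so they are $I$-adically complete. Idempotents lift, which gives essential surjectivity.

For a Dade algebra $\bar A$, the evaluation $\bar A^*\otimes\bar A\to k$ splits. So $\bar A$ is a retract of the free bimodule $\operatorname{End}(\bar A)\otimes\bar A$, and it is separable.

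Lift its multiplication to an object $A$ of $h\mathcal P$. If the lift is associative modulo $I^n$, its associator is a $3$-cocycle in the Hochschild complex $(I^n/I^{n+1})(A^{\otimes\bullet},A)$. The separability idempotent contracts this complex in positive degrees. So we can correct the multiplication successively to make it associative. It is unital, because left and right multiplication by a lift of the unit are invertible. The same argument with $2$-cocycles lifts algebra isomorphisms.

Since $\rho$ is full and conservative, $A\otimes A^{\rm op}\cong\operatorname{End}(A)$ and the evaluation of $A$ splits. So $A$ is separable too. By Ramzi's theorem [Ra, Theorem A], a separable algebra in the homotopy category of an additively symmetric monoidal $\infty$-category has an $\mathbb E_1$-lift, unique up to equivalence. This also applies over $\mathbb S_p$, where $h\mathcal P$ is the same. ∎

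**Theorem 4.5.** *The dimension functions of invertible objects of $\mathcal K^p(F)$ are the Borel–Smith functions in $C(F)$. The objects of dimension zero are the lifts of the characters $F\to k^\times$. Moreover,*
$$\operatorname{Br}(\mathcal K^p(F))\cong\begin{cases}H^2(F;k^\times)&p\text{ odd},\\E(F)&p=2.\end{cases}$$
*For odd $p$, the invariant is the reduction of $\alpha_1$. For $p=2$, it commutes with restriction and takes $\Phi^P$ to deflation-restriction.*

*Proof.* Lemma 4.4 gives a homomorphism $\beta:\operatorname{Az}(F)\to\operatorname{Br}(\mathcal K^p(F))$. It is surjective, since the endomorphism algebra of the generator in Lemma 4.3 lies in $\mathcal P$.

Given $f\in C(F)$, Lemma 4.3 provides $Y_f\in\mathcal K^p(F)$ with each $\phi^PY_f$ a nonzero lattice in degree $f(P)$. Put $\psi(f)=[\rho\operatorname{end}(Y_f)]$. For two choices, $Y_f^\vee\otimes Y_f'$ lies in $\mathcal P$. So $\psi$ is a well-defined homomorphism.

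If $\operatorname{end}(Y)\in\mathcal P$, each $\phi^PY$ is a lattice in a single degree. Hence $\ker\beta=\operatorname{im}\psi$.

Suppose that $\psi(f)=0$. After tensoring $Y_f$ with a generator in $\mathcal P$, uniqueness of lifts gives $\operatorname{end}(Y_f)\simeq\operatorname{end}(Y)$ for a generator $Y\in\mathcal P$. The resulting autoequivalence of $\mathcal K^p(F)$ is given by an invertible object with dimension function $f$. Conversely, such an object can serve as $Y_f$. So $\ker\psi$ is the group of dimension functions.

The fiber of $e\Lambda[X\sqcup X]\to1$ can serve as $Y_f$ for $f=\omega_X-1$. The functions $\omega_X$ span $C(F)$, and constants are killed by $\psi$. Hence $\psi=(0,\Psi)$ under Lemma 4.1. Now apply (D1), (D2) and Lemma 4.2.

The objects of dimension zero lie in $\mathcal P$, so they are classified by $\rho$. Naturality follows from the description of Brauer quotients in Lemma 4.4. ∎

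**Lemma 4.6.** *Every element of $\operatorname{Br}(\mathcal K^2(F))$ lifts to an element killed by $2$ in*
$$\pi_0\operatorname{fib}\big(\mathbf{Br}(\mathcal K^2(F))\to\mathbf{Br}(\mathcal K^2(F)[1/2])\big).$$

*Proof.* By Lemma 4.2, the class is represented by a stable, self-dual module $V$ of odd dimension. Let $A$ lift $\operatorname{End}(\operatorname{Ind}_S^FV)$. By uniqueness of lifts, $A\simeq A^{\rm op}$.

Each $\phi^PA$ is a matrix algebra of odd degree $d$, and $\mathrm{PGL}_d(\mathbb Z_2)=\mathrm{SL}_d(\mathbb Z_2)$. So $\phi^PA=\operatorname{End}(t_P)$ for a $W_P$-lattice $t_P$ of determinant one. The rational category is the product of the categories of $\mathbb Q_2$-representations of the $W_P$. The $t_P$ therefore define a point of the fiber.

Twice this point is the algebra $A\otimes A\simeq\operatorname{End}(A)$, with the modules $t_P\otimes t_P$. Each of these differs from $\phi^PA$ by a character $W_P\to\{\pm1\}$. Both modules have odd rank and determinant one, so the character is trivial. ∎

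### 4.3 Extending Borel–Smith functions

The bounds in the next lemma do not depend on the group. This is what allows us to pass to toral groups.

**Lemma 4.7.** *Let $P$ be a finite $p$-group and $m$ a power of $p$.*

1. *Let $h$ be a conjugation-invariant integer function on the subgroups of order at least $m$. Suppose that it is Borel–Smith on $N_P(H)/H$ whenever $|H|\ge m$. Then some Borel–Smith function on $P$ agrees with $h$ on all subgroups of order at least $pm$.*
2. *Suppose that $P$ has a normal abelian subgroup containing $C_m^2$. Then a Borel–Smith function vanishing on all subgroups of order at least $m$ is zero.*

*Proof.* Let $E\cong C_p^2$ be normal, and let $Z\le E$ be central of order $p$. We first show:

$(*)$ *If $h$ as in (1) vanishes on the subgroups of order at least $pm$ that meet $E$ nontrivially, then it vanishes on all subgroups of order at least $pm$.*

Let $H\cap E=1$ and $|H|\ge pm$. Put $H_0=C_H(E)$, so that $|H_0|\ge m$. Borel's relation for $H_0E/H_0$ gives $h(H_0)=0$. If $H\ne H_0$, the subgroups strictly between $H_0$ and $HZ$ are $H_0Z$ and $p$ conjugates of $H$. Borel's relation now gives $ph(H)=0$.

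We prove (1) by induction on $|P|$. We may assume that $m\ge p$ and $P\neq1$. Choose a central subgroup $Z$ of order $p$, inside a normal $E\cong C_p^2$ if one exists. Apply induction to $P/Z$ and $m/p$, and subtract the inflated function. We may then assume that $h(H)=0$ when $Z\le H$ and $|H|\ge pm$.

If no $E$ exists, $P$ is cyclic, generalized quaternion, dihedral or semidihedral. Every subgroup of order at least $p^2$ then contains $Z$, and we are done.

Otherwise, let $Z'\ne Z$ be a subgroup of order $p$ in $E$. Induction gives a Borel–Smith function $b_{Z'}$ on $C_P(E)/Z'$ which agrees with $h$ when $|H|\ge pm$. Replace it by $H\mapsto b_{Z'}(H)-b_{Z'}(HZ)$, so that it vanishes on subgroups containing $Z$. Put
$$b=\sum_{(Z')}\operatorname{Ind}_{C_P(E)}^P\operatorname{Inf}b_{Z'},$$
with one term for each conjugacy class. Here $(\operatorname{Ind}_N^Pc)(H)=\sum_{HgN}c(g^{-1}Hg\cap N)$.

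The function $b$ vanishes on subgroups containing $Z$. If $H\cap E=Z'$, then $H\le C_P(E)$ and $b(H)=b_{Z'}(H)$. So $(*)$ applies to $h-b$.

We prove (2) by induction on $m$, the case $m=1$ being empty. Choose $E$ inside the given abelian subgroup. For each $Z'\le E$ of order $p$, induction applies to $N_P(Z')/Z'$ and $m/p$. So the function vanishes on every subgroup meeting $E$ nontrivially. Apply $(*)$ with $m=1$, and then Borel's relation for $E$. ∎

## 5. Picard groups

From now on, $G$ is toral. Every prime dividing $|\pi_0W_K|$ divides $|\pi_0G|$. Indeed, $W_K$ is an extension of a subquotient of $\pi_0G$ by $(G_0/(G_0\cap K))^K$, and the component group of the latter is killed by $|\pi_0G|$.

**Lemma 5.1.** *Let $X\in\mathcal K(G;\Lambda)$ be invertible. If $\Lambda$ is a field, its datum lies in $\operatorname{Or}_0(G;\Lambda)$. If $\Lambda=\mathbb Z_p$, it lies in $\operatorname{Or}_p(G)$.*

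*Proof.* After applying $\Phi^K$, we may assume that $K=1$. On a finite $p$-subgroup, $X$ is a virtual representation sphere, by Theorem 4.5 and (D1). This gives the Borel–Smith conditions. It also gives the condition for $p=2$, since $\det(g|V)=(-1)^{\dim V-\dim V^g}$.

Over a field, $X$ is also a virtual representation sphere on a torus $U$. To see this, shift it so that $f(U)=0$, and use induction over subgroups. If $f$ vanishes strictly above $H$, Lemma 2.2 shows that $\Sigma^{f(H)}1\simeq1$ in $\operatorname{St}(U/H)$. By Lemma 3.2, either $f(H)=0$, or $U/H$ is a circle and $f(H)$ is even. In the second case, subtract a multiple of a character with kernel $H$.

This proves the numerical part of the Euler relation. For the characters, replace $G$ by $N(U)$. Let $k$ be the residue field of $\Lambda$, and let $b$ be the Borel $G$-spectrum of $k$. Consider
$$\pi_*(X\otimes b)^U\longrightarrow\pi_*\Phi^U(X\otimes b).$$
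The source is free over $H^*(BU;k)$ on a class $\tau$ with character $\chi_1$. The target is free over the localization of this ring at the Euler classes, on a class $\sigma$ with character $\chi_U$.

Since $X|_U$ is a representation sphere, $\sigma$ is the image of $\tau$ times its Euler class, up to a scalar. That Euler class is a nonzero multiple of $\prod\lambda^{m_\lambda}$. Equivariance gives the relation. ∎

**Proposition 5.2.**

1. *Let $\Lambda$ be a field of characteristic zero, or $\mathbb Z_p$ with $p\nmid|\pi_0G|$. Then $\operatorname{Pic}(\Lambda_G)\cong\operatorname{Or}_0(G;\Lambda)$. An invertible module $\mathcal C$ is trivial if every $\phi^K\mathcal C$ is trivial.*
2. *For every $p$, we have $\operatorname{Pic}((\mathbb Z_p)_G)\cong\operatorname{Or}_p(G)$.*

*Proof.* The claim about $\mathcal C$ follows from Lemma 3.2 by induction over subgroups. By Lemmas 2.2 and 5.1, it remains to realize a given datum. We again use induction over subgroups. By continuity, we can spread out each extension so that it keeps the prescribed datum.

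For (1), Lemma 3.2 gives some extension across $K$. If $W_K$ is finite, any value at $K$ is allowed. If $W_K$ has rank at least two, the Euler relation forces the prescribed value.

In rank one, the two values differ by a power of $\Sigma^2\Lambda^{\rm sgn}$, where sgn is the action on the identity component. The generator of $H^2(BW_K;\Lambda^{\rm sgn})$ trivializes this object in $\operatorname{St}(W_K)$. So the prescribed value is allowed.

For (2), let $F\le W_K$ be finite. Theorem 4.5 realizes the datum by an invertible object $X_F$ of $\mathcal K^p(F)$. Indeed, for $p=2$ the characters are determined by $f$. For odd $p$ they are determined by $f$ and $\chi_K$, through the Euler relations along Frattini series.

By Lemma 2.2, the object constructed so far agrees with $X_F$ away from the trivial subgroup of $F$. So it agrees with the prescribed value at $K$ over $\operatorname{St}(F)$. By Lemma 3.1, it does so over $\operatorname{St}(W_K)$. ∎

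## 6. The $p$-adic Brauer group

### 6.1 Blocks

Let $R$ be $\mathbb Z_p$ or $\mathbb S_p$. The ring $\pi_0^GR_G$ is the Burnside ring tensored with $\mathbb Z_p$. It is a filtered union of finite $\mathbb Z_p$-algebras, so localization at a maximal ideal is obtained by inverting idempotents.

Let $O^p(K)$ be the smallest open normal subgroup of $K$ of $p$-power index. Let $Q(K)$ be the preimage of the identity component of $W_{O^p(K)}$. By tom Dieck's description of the prime ideals ([LMS, V.3], [FO]), the maximal ideals correspond to the conjugacy classes of subgroups $Q$ with $O^p(Q)=Q$ and $W_Q$ finite. The mod $p$ mark at $K$ corresponds to $Q(K)$.

These classes form a countable profinite space $\mathfrak X_p(G)$. The subgroups $K$ with $Q(K)$ conjugate to $Q$ form the *block* of $Q$. Write $\mathcal K(G;R)_Q$ for the localization. By §2.1, $\operatorname{Br}(R_G)$ is the group of sections of a sheaf on $\mathfrak X_p(G)$ with stalks $\operatorname{Br}(\mathcal K(G;R)_Q)$.

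**Lemma 6.1.** *Restriction gives an equivalence $\mathcal K(G;R)_Q\simeq\mathcal K(N(Q);R)_Q$.*

*Proof.* In either group, $Q(K)=Q$ means that $O^p(K)$ is normal in $Q$ with quotient a torus. It implies that $K\le N(Q)$.

Suppose that $H\le K$ both lie in the block. Then $O^p(H)\le O^p(K)$, and their images in $\pi_0G$ have the same order. So they have the same fixed subtorus in $G_0$, and $Q(H)\le Q(K)$. Being conjugate, $Q(H)$ and $Q(K)$ are equal.

The orbits with isotropy $K$ satisfying $Q(K)=Q$ generate both categories, since they detect the geometric fixed points at a minimal member of any support. For such $K$, the preceding paragraph gives two facts. First, $N(Q)/K\to G/K$ is an equivalence on fixed points in the block of $N(Q)$. Second, the $K$-fixed points of a $Q$-local $G$-spectrum are unchanged by localization over $N(Q)$. So restriction preserves the generators and the maps out of them. ∎

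### 6.2 Weyl groups of positive dimension

Let $\mathcal K=\mathcal K(G;\mathbb Z_p)_Q$. Let $\mathcal C$ be an invertible module with a trivialization $L$ over $\mathcal K/\mathcal F$.

Fix $B=O^p(B)$ in the block. The subgroups $K$ with $O^p(K)=B$ form the *layer* of $B$. We identify them with the finite $p$-subgroups of $W=W_B$. Choose $F_i\le W$ as in §3.1, and let $\mathcal C_i$ be the base change of $\Phi^B\mathcal C$ to $\mathcal K^p(F_i)$.

**Proposition 6.2.** *Suppose that $\dim W>0$, and that $\mathcal F$ contains finitely many conjugacy classes in the layer. There are an integer $m'$ and trivializations $L_i$ of $\mathcal C_i$, for large $i$, such that*
$$L_{i+1}|_{F_i}\simeq L_i,\qquad\phi^PL_i\simeq\phi^PL\ \text{ over }N_{F_i}(P)/P\ \text{ whenever }|P|\ge m'.$$

*Proof.* Let $T=W_0$. Choose a power $m$ of $p$ such that $L$ is defined at all $P$ with $|P|\ge m$. Choose Sylow subgroups $S_i=S_1\cdot T[p^{a_i}]$ of the $F_i$.

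*Step 1: $\mathcal C_i$ is trivial.* Suppose that $p$ is odd. Take $Z=T[p^a]\le F_i$ with $|Z|\ge m$. By Theorem 4.5, inflation from $F_i/Z$ is an isomorphism on Brauer groups of principal blocks. Its inverse is $\Phi^Z$, and $L$ trivializes $\Phi^Z\mathcal C_i$.

Now let $p=2$, and suppose that $\mathcal C_i$ is nontrivial for all large $i$. By (D2), its class is nonzero on a generalized quaternion group $V_i=N_{S_i}(H)/H$, for some genetic subgroup $H$ depending on $i$. The existence of $L$ forces $|H|<m$.

Irreducible representations of $S_i$ have degree at most $|\pi_0W|$, so $N_{S_i}(H)$ has index at most $|\pi_0W|$. Thus $H$ has fewer than $m$ commutators with a subgroup of bounded index in $T[2^{a_i}]$. For large $i$, this forces $H$ to centralize $T$.

The image $Z_i$ of $T[2^{a_i}]$ in $V_i$ is then a large abelian subgroup. So it is cyclic, and $T$ is a circle. The cyclic subgroup of index $2$ in $V_i$ is generated by an element $st$, where $t\in T[2^{a_i}]$ and $s\in S_1$ centralizes $T$. Its order is at most $\max(|S_1|,|Z_i|)=|Z_i|$. So this subgroup is $Z_i$.

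It follows that $N_{S_{i+1}}(H)/H$ is a strictly larger generalized quaternion group. Our class on $V_i$ is restricted from it, and so vanishes by (D3). This is a contradiction.

*Step 2: matching degrees.* Fix a generator $Y$ of $\mathcal C$. For any of the trivializations $L'$ under consideration, let $\deg L'(P)$ be the lowest degree of homology of $\phi^P\hom(Y,L')$. Choose any trivializations $L_i$. Then $h=\deg L-\deg L_i$ satisfies the hypothesis of Lemma 4.7(1) on $S_i$.

Suppose that $T$ has rank at least two. Choose a Borel–Smith function $b$ agreeing with $h$ in orders at least $pm$. For $g\in F_i$, the difference between $b$ and its conjugate on $S_i\cap gS_ig^{-1}$ vanishes in these orders. This intersection contains $T[p^{a_i}]$. By Lemma 4.7(2), $b$ is therefore stable for large $i$.

If $T$ is a circle, take $Z=T[m]$ and $b(P)=h(PZ)$. This function is stable and Borel–Smith. It agrees with $h$ when $|P|\ge m|\pi_0W|$, since such $P$ contain $Z$.

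In either case, twist $L_i$ by an invertible object with dimension function $b$. Then $\deg L_i=\deg L$ in orders at least $m'$, where $m'$ does not depend on $i$.

*Step 3: compatible degrees.* Consider the functions on $W$-conjugacy classes of finite $p$-subgroups that equal $\deg L$ in orders at least $m'$. There are only finitely many classes of smaller order, say $n$. Let $X_i$ be the set of such functions whose restriction to $F_i$ is the degree of a trivialization.

For $j\gg i$, subgroups of $F_i$ that are conjugate in $W$ are conjugate in $F_j$. So restricting $L_j$ shows that $X_i\ne\emptyset$. By Theorem 4.5, $X_i$ is a coset of a subgroup of $\mathbb Z^n$ defined by linear equations and congruences modulo $4$. A descending chain of such subgroups stabilizes. Hence there is $f\in\bigcap X_i$, and we choose each $L_i$ with degree $f$.

*Step 4: matching characters.* For $|P|\ge m'$, the object $\Phi^P\hom(L_i,L)$ has dimension zero. By Theorem 4.5, it is the lift of a character $\xi_P:N_{F_i}(P)/P\to k^\times$. If $P\trianglelefteq P'$, then $\xi_P$ and $\xi_{P'}$ agree on the common normalizer.

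Fix $Z=T[p^a]$ with $|Z|\ge m'$, and twist $L_i$ so that $\xi_Z=1$. Taking successive normalizers in $PZ$ gives a subnormal chain from $P$ to $PZ$, invariant under $N_{F_i}(P)$. So on this group $\xi_P=\xi_{PZ}=\xi_Z=1$.

Finally, the degree $f$ and the condition $\xi_Z=1$ determine $L_i$ up to equivalence. The $L_i$ are therefore compatible. ∎

### 6.3 The stalks

**Theorem 6.3.** *For $Q\in\mathfrak X_p(G)$, geometric fixed points give an isomorphism*
$$\operatorname{Br}(\mathcal K(G;\mathbb Z_p)_Q)\cong\operatorname{Br}(\mathcal K^p(W_Q)).$$
*Thus the stalk is $H^2(W_Q;\mathbb F_p^\times)$ for odd $p$, and $E(W_Q)$ for $p=2$. Every class in $\operatorname{Br}((\mathbb Z_p)_G)$ lifts to $\mathbb S_p$.*

*Proof.* By Lemma 6.1, we may assume that $Q$ is normal. Inflation is then a section of $\Phi^Q$, so it remains to prove injectivity.

Suppose that $\Phi^Q\mathcal C$ is trivial. The functor $\Phi^Q$ is the quotient by the subgroups not containing $Q$ [LMS, II.9]. So there is a trivialization $L$ modulo a finitely generated family $\mathcal F$ of such subgroups. Every layer of the block that meets $\mathcal F$ has $B\ne Q$, and hence $\dim W_B>0$.

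Let $d$ be the largest dimension occurring in $\mathcal F$. We will lower $d$. There are finitely many conjugacy classes of dimension $d$ in $\mathcal F$, so Proposition 6.2 applies to their layers.

In each of these layers, add to $\mathcal F$ the finitely many classes of order less than $m'$. This introduces no new layer of dimension $d$, since $O^p$ preserves inclusions. Now $L$ agrees with the $L_i$ wherever it is defined in these layers.

Let $K\in\mathcal F$ be maximal of dimension $d$. If $K$ is outside the block, there is nothing to extend. Otherwise it corresponds to a subgroup $P\le F_\infty$ in its layer. Put $F_i'=N_{F_i}(P)/P\le W_K$.

The trivializations $\phi^PL_i$ and Lemma 3.1 show that $\alpha_K=0$. Choose a trivialization $t$ of $\phi^K\mathcal C$ with the same degree as the $\phi^PL_i$. Its differences from them form a character of $\bigcup F_i'$ with finite image. This character kills the divisible subgroup, so it factors through $\pi_0W_K$. After twisting $t$, we have $t|_{F_i'}\simeq\phi^PL_i$.

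By Lemma 2.2, $\Phi^KL$ and $\Phi^PL_i$ agree over $\mathcal K^p(F_i')$ away from the trivial subgroup. So $L$ and $t$ agree over each $\operatorname{St}(F_i')$, and hence over $\operatorname{St}(W_K)$ by Lemma 3.1. Thus $L$ extends across $K$ and still agrees with the $L_i$.

When spreading out, we keep the proper open subgroups of $K$ in the family. After finitely many steps, $d$ has decreased. Eventually $\mathcal F$ is empty, and $\mathcal C$ is trivial.

By Lemmas 4.4 and 6.1, the inflated classes lift to $\mathbb S_p$ on each stalk. Local lifts patch over a finite partition of $\mathfrak X_p(G)$ into open and closed sets. ∎

## 7. Brauer groups

### 7.1 The arithmetic sequence

*Proof of Theorem 1.2.* First let $R=\mathbb Z$. Put
$$\Delta_p=\pi_0\operatorname{fib}\big(\mathbf{Br}((\mathbb Z_p)_G)\to\mathbf{Br}((\mathbb Q_p)_G)\big).$$
Apply Lemma 2.1 to base change along $\mathbb Z\to\prod_{p\mid n}\mathbb Z_p$, with $J$ the cofiber of $n$. Taking the colimit over $n$ gives the exact sequence
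$$\operatorname{Pic}(\mathbb Q_G)\to\bigoplus_p\Delta_p\to\operatorname{Br}(\mathbb Z_G)\to\operatorname{Br}(\mathbb Q_G).\tag{2}$$
By Proposition 5.2, its first term is $\operatorname{Or}_0(G;\mathbb Z)$, and there are exact sequences
$$0\to\operatorname{Or}_0(G;\mathbb Z_p)/\operatorname{Or}_p(G)\to\Delta_p\to\operatorname{Br}((\mathbb Z_p)_G)\to\operatorname{Br}((\mathbb Q_p)_G).\tag{3}$$

For odd $p$, the last map in (3) is injective. This follows from Theorem 6.3, since $\mathbb F_p^\times$ is a direct factor of $\mathbb Q_p^\times$.

For $p=2$, every class lifts to an element of $\Delta_2$ killed by $2$. On stalks this follows from Lemma 4.6 by inflation, and the lifts spread out and patch. So the last map in (3) is zero. Lifting a basis gives
$$\Delta_2\cong\operatorname{Or}_0(G;\mathbb Z_2)/\operatorname{Or}_2(G)\ \oplus\ \operatorname{Br}((\mathbb Z_2)_G).$$

An integral class therefore dies over $\mathbb Q_2$. Since $\{\pm1\}$ is a direct factor of $\mathbb Q_2^\times$, all its invariants $\alpha_K$ vanish. By Proposition 5.2(1), the class dies over $\mathbb Q$. So the last map in (2) is zero, and
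$$\operatorname{Br}(\mathbb Z_G)\cong\operatorname{Cl}(G)\oplus\operatorname{Br}((\mathbb Z_2)_G).$$

The sections of a sheaf of $\mathbb F_2$-vector spaces on a countable profinite space are abstractly the direct sum of its stalks. To see this, induct on the Cantor–Bendixson rank. Restriction to the finitely many stalks of highest rank is surjective. Its kernel is the direct sum of the sections over disjoint compact open sets of lower rank. Hence Theorem 6.3 gives
$$\operatorname{Br}((\mathbb Z_2)_G)\cong\bigoplus_{(Q)}E(W_Q).$$

Finally, $\mathbb S_p[1/p]=\mathbb Q_p$, so Theorem 6.3 lifts every element of $\Delta_p$ to the corresponding group for $\mathbb S_p$. Comparing (2) with its analogue for $\mathbb S$ shows that $\operatorname{Br}(\mathbb S_G)\to\operatorname{Br}(\mathbb Z_G)$ is surjective. For general $R$, this map factors through $\operatorname{Br}(R_G)$. So $\operatorname{Br}(R_G)\to\operatorname{Br}(\mathbb Z_G)$ is surjective, and it is injective by Lemma 2.3. ∎

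### 7.2 Computations

*Proof of Theorem 1.1.* By Proposition 5.2, only the prime $p$ contributes to $\operatorname{Cl}(G)$. Each $\pi_0W_K$ is a $p$-group, so its characters in $\mathbb Z_p^\times$ take values in $\{\pm1\}$. Thus $\operatorname{Or}_0(G;\mathbb Z)=\operatorname{Or}_0(G;\mathbb Z_p)$, and $\operatorname{Cl}(G)=0$.

For odd $p$, the finite Weyl groups have odd order, so all $E(W_Q)$ vanish. For $p=2$, a subgroup with no subgroup of index $2$ lies in $G_0$. If its Weyl group is finite, it equals $G_0$. The only summand is therefore $E(\pi_0G)\cong(\mathbb Z/2)^{q(\pi_0G)}$. ∎

*Proof of Theorem 1.3.* Write the module as $\operatorname{Ind}\mathcal C$. Its inverse is its dual $\operatorname{Ind}(\mathcal C^{\rm op})$, which is also compactly generated. So $\mathcal C$ defines a class in $\operatorname{Br}(\mathbb S_G)=0$. ∎

**Example 7.1.** The Brauer group vanishes for all tori, and for $O(2)$ and $\mathrm{Pin}(2)$. On the other hand, $\operatorname{Br}(\mathbb S_{Q_{16}})\cong\mathbb Z/2$, although $Q_{16}\le\mathrm{Pin}(2)$.

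**Example 7.2.** Let $p$ and $\ell$ be distinct odd primes with $p\nmid\ell-1$ and $\ell\nmid p-1$. Let $G=P\times P'$ be the product of a finite $p$-group and a finite $\ell$-group. All the relevant characters are trivial, and $\operatorname{Cl}(G)$ is the cokernel of
$$C(P)\otimes C(P')\to\big(D(P)\otimes C(P')\big)\oplus\big(C(P)\otimes D(P')\big).$$
Hence $\operatorname{Br}(\mathbb S_G)\cong D(P)\otimes D(P')$. In particular, $\operatorname{Br}(\mathbb S_{C_{15}})\cong\mathbb Z/2$.

**Example 7.3.** Let $G=S^1\times C_6$. For each prime $m\ge5$, consider the subquotient
$$(C_{6m}\times C_6)/C_m\cong C_2^2\times C_3^2.$$
The tensor product of the linear forms in Borel's relations at $2$ and $3$ defines a functional $\beta_m$ on dimension functions. It vanishes on both $\operatorname{Or}_2(G)$ and $\operatorname{Or}_3(G)$. So $(x_2,x_3)\mapsto\beta_m(x_2)-\beta_m(x_3)$ is a homomorphism $\operatorname{Cl}(G)\to\mathbb Z$.

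Take $x_3=0$, and let $x_2$ be twice the indicator function of $C_{m'}\le S^1$, with trivial characters. The homomorphism has value $2$ on this element if $m=m'$, and $0$ otherwise. Hence $\operatorname{Br}(\mathbb S_{S^1\times C_6})$ has infinite rank.
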